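# A short proof of the neighborliness of the symmetric moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok, Lee and Novik proved that the symmetric moment curve in $\mathbb R^{2k}$ is $k$-neighborly on arcs of some length greater than $\pi/2$. We give a one-page proof from Rolle's theorem and one inequality for the sine. It yields the explicit length $\pi/(1+2^{-1/(2k)})$. We also give short proofs of their characterization of the optimal length and of its convergence to $\pi/2$, and we improve the rate from $O(k^{-1/2})$ to $O(k^{-1}\log k)$.

## 1. Introduction

Let
$$U(t)=\bigl(\cos t,\ \sin t,\ \cos 3t,\ \sin 3t,\ \dots,\ \cos(2k-1)t,\ \sin(2k-1)t\bigr),\qquad t\in\mathbb R/2\pi\mathbb Z,$$
and let $\mathcal B_k\subset\mathbb R^{2k}$ be the convex hull of this curve. A *face* of $\mathcal B_k$ is its intersection with a supporting hyperplane. We say that $t_1,\dots,t_n$ *span a face* if $\operatorname{conv}(U(t_1),\dots,U(t_n))$ is a face. For $k\ge2$, let $\phi_k$ be the largest number such that any $n\le k$ distinct points in an open arc of length $\phi_k$ span a face.

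### Previous results

Smilansky's description of $\mathcal B_2$ [7] gives $\phi_2=2\pi/3$. Barvinok and Novik [4] proved $\phi_k>0$, and Lee [5] proved $\phi_k>\sqrt6\,k^{-3/2}$. The main theorem of Barvinok, Lee and Novik [2, Theorem 1.1] is that for every $k$ some length in $(\pi/2,\pi)$ has the neighborliness property. It underlies constructions of centrally symmetric polytopes with many faces; see [3] and the survey [6]. The paper [2] also characterizes $\phi_k$ and shows that $\phi_k\to\pi/2$. Its argument gives $\phi_k\le\pi/2+O(k^{-1/2})$.

The only earlier proof of the main theorem that I know occupies Sections 3–6 of [2]. It shows, using wedge products, that certain families of tangent hyperplanes never have zero velocity. Together with limit arguments for roots, this reduces an extremal configuration to two multiple points. A separate analysis then treats two multiple points at distance $\pi/2$. The proof gives no explicit length greater than $\pi/2$.

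### What is new

Our main contribution is a direct proof of [2, Theorem 1.1], in the following stronger form.

**Theorem 1.** *For $k\ge1$ put*
$$\lambda_k=\frac{\pi}{1+2^{-1/(2k)}}\in\Bigl(\frac\pi2,\pi\Bigr).$$
*Any $n\le k$ distinct points in an open arc of length $\lambda_k$ span a face of $\mathcal B_k$.*

The whole proof is Section 2. We take the trigonometric polynomial $P$ with odd frequencies that is tangent to the level $1$ at the given points. The difficulty is to show that $P$ does not dip to $-1$ between them. The new idea is to compare $|P'|$ pointwise on the arc and on the adjacent interval, where $P$ climbs monotonically from $-1$ to $1$. The comparison shows that $P$ has too little total variation on the arc for such a dip. No deformation, compactness argument, extremal configuration or multiple point is needed.

Sections 3 and 4 are not needed for Theorem 1. They recover the other main results of [2] from the same polynomial. Let $V_k$ be the real span of the $2k$ coordinates of $U$. For $1\le q\le k-1$ and $0<L<\pi$, let $P_{q,L}$ be the unique $P\in V_k$ such that $1-P$ has zeros of order $2q$ at $0$ and $2(k-q)$ at $L$ (see Lemma 5).

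**Theorem 2** (cf. [2, Theorem 5.1 and Lemma 5.7]). *Let $k\ge2$. The function $\mu_q(L)=\min_{[0,L]}P_{q,L}$ is continuous and strictly decreasing, and it equals $-1$ at a unique $L_q\in(\pi/2,\pi)$. Moreover,*
$$\phi_k=\min_{1\le q\le k-1}L_q .$$

Geometrically, $L_q$ is the length at which the hyperplane with these two tangencies first touches the opposite arc.

**Theorem 3.** *As $k\to\infty$,*
$$\frac{\pi\log2}{8k}-O(k^{-2})\ \le\ \phi_k-\frac\pi2\ \le\ \frac{\log k}{4k}+O(k^{-1}).$$
*In particular $\phi_k\to\pi/2$, which is [2, Theorem 1.2].*

To my knowledge, the constant in Theorem 1 and both estimates in Theorem 3 are new. In Theorem 2 only the proof is new.

The translation of faces into trigonometric polynomials comes from [4]. Counting the zeros of the derivative by Rolle's theorem appears in [2, Section 3]. Writing trigonometric polynomials as products of sines is classical, and is used for this curve in [1]. No result of these papers is assumed below.

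## 2. Proof of Theorem 1

The space $V_k$ has dimension $2k$ and is invariant under translation and differentiation. Every $P\in V_k$ satisfies $P(t+\pi)=-P(t)$. The elements of $V_k$ are the linear functionals evaluated on $U(t)$. Hence $t_1,\dots,t_n$ span a face if some $P\in V_k$ satisfies $P\le1$, with equality exactly at these points modulo $2\pi$.

**Lemma 4.** *Let $Q\in V_k$ vanish at points $s_1,\dots,s_r$, listed with multiplicity, in an interval of length less than $\pi$. If $r=2k-1$, then*
$$Q(t)=c\prod_{j=1}^r\sin(t-s_j)$$
*for a real constant $c$. If $r=2k-2$, the same holds with an element of $V_1$ in place of $c$. If $r=2k$, then $Q=0$.*

*Proof.* The function $e^{i(2k-1)t}Q(t)$ is a polynomial of degree at most $2k-1$ in $z=e^{2it}$. On the interval, $t\mapsto z$ is injective with nonzero derivative. So this polynomial is divisible by the product of the factors $z-e^{2is_j}=2ie^{i(t+s_j)}\sin(t-s_j)$. The quotient is constant, of degree at most one, or zero, respectively. ∎

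Since $V_n\subseteq V_k$ and $\lambda_n\ge\lambda_k$, it suffices to construct $P$ when $n=k$. After a translation, the given points, which we call *nodes*, satisfy
$$0\le t_1<\dots<t_k\le L,\qquad\text{where }\ \pi/2\le L<\lambda_k .$$

**Step 1: the tangent polynomial.** The $2k-1$ homogeneous linear conditions
$$P(t_1)=\dots=P(t_k),\qquad P'(t_1)=\dots=P'(t_k)=0$$
have a nonzero solution $P\in V_k$. By Rolle's theorem, $P'$ also vanishes between each two consecutive nodes. Lemma 4 gives
$$P'(t)=c\prod_{j=1}^{2k-1}\sin(t-s_j),\qquad s_{2i-1}=t_i, \tag{1}$$
with $s_1<\dots<s_{2k-1}$. Here $c\ne0$, because $V_k$ contains no nonzero constant.

By (1), $P$ is strictly monotone on $[t_k-\pi,t_1]$, where it goes from $-P(t_1)$ to $P(t_1)$. So $P(t_1)\neq0$, and we scale $P$ to equal $1$ at the nodes. Then
$$P\text{ increases strictly from }-1\text{ to }1\text{ on }[t_k-\pi,\,t_1]. \tag{2}$$
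The derivative changes sign at each $s_j$. So between consecutive nodes $P$ first decreases and then increases back to $1$. Thus $P<1$ on $[t_k-\pi,t_k]$ except at the nodes.

It remains to prove that
$$P>-1\quad\text{on }[t_1,t_k]. \tag{3}$$
Indeed, (2) and (3) give $P>-1$ on $(t_k-\pi,t_k]$. This means that $P<1$ on the other half-period $(t_k,t_k+\pi]$.

**Step 2: comparison of variations.** Put $\rho=(\pi-L)/L$. The bounds on $L$ give $0<\rho\le1$ and $\rho^{2k}>1/2$. We claim that
$$\rho\,|\sin(t-s)|\le\sin(s+\rho t)\qquad\text{for all }s,t\in[0,L]. \tag{4}$$
Let $d=|t-s|$. Both $s+\rho t$ and $\pi-(s+\rho t)=(L-s)+\rho(L-t)$ are at least $\rho d$. Hence $\sin(s+\rho t)\ge\sin(\rho d)$. Also $\sin(\rho d)\ge\rho\sin d$, by concavity of the sine on $[0,\pi]$. This proves (4).

Applying (4) to each factor of (1) gives
$$\rho^{2k-1}|P'(t)|\le|P'(-\rho t)|\qquad(0\le t\le L).$$
The map $t\mapsto-\rho t$ sends $[0,L]$ onto $[L-\pi,0]\subseteq[t_k-\pi,t_1]$. Integrating and using (2), we get
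$$\int_0^L|P'|\ \le\ \rho^{-2k}\int_{L-\pi}^0|P'|\ \le\ 2\rho^{-2k}\ <\ 4. \tag{5}$$
To go from $P(t_1)=1$ down to $-1$ and back to $P(t_k)=1$ would take total variation at least $4$. This proves (3), and with it Theorem 1. ∎

## 3. The optimal length

From now on $k\ge2$. A *configuration* is a multiset $T=\{t_1\le\dots\le t_k\}$ of real nodes with $t_k-t_1<\pi$. We first extend Step 1 to repeated nodes.

**Lemma 5.** *For each configuration $T$ there is a unique $P_T\in V_k$ such that $1-P_T$ vanishes to order at least $2m$ at each node of multiplicity $m$. It has the following properties.*

*(a) It satisfies (2), and it satisfies (1) with $c\neq0$ and $s_1\le\dots\le s_{2k-1}$.*

*(b) The orders of vanishing are exactly $2m$, and $P_T<1$ on $[t_k-\pi,t_1+\pi]$ except at the nodes.*

*(c) It depends continuously on $T$.*

*Proof.* Require that $P$ take equal values at the nodes, and that $P'$ vanish to order at least $2m-1$ at each node of multiplicity $m$. These are again $2k-1$ homogeneous conditions. Rolle's theorem adds a zero of $P'$ between consecutive distinct nodes, which brings the total to $2k-1$. So (1) holds for a nonzero solution, and these multiplicities are exact. They are all odd, so $P'$ changes sign at each of its zeros. The normalization and sign argument of Step 1 now give (a) and (b), with $(t_k,t_1+\pi]$ covered by (2) and $P(t+\pi)=-P(t)$.

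For uniqueness, the difference of two candidates for $P_T$ has $2k$ zeros, so it vanishes by Lemma 4.

For (c), take configurations converging to $T$. Every subsequence has a further subsequence along which all the $s_j$ converge. The constant $c$ is determined by $\int_{t_k-\pi}^{t_1}P'=2$, and the limiting product of sines has no zero inside the limiting interval. So $c$ converges too. Differentiation is invertible on $V_k$, so the polynomials converge. The limit equals $1$ at the nodes of $T$ and satisfies (1), where a node of multiplicity $m$ occurs at least $2m-1$ times among the $s_j$. By uniqueness, the limit is $P_T$. ∎

For a configuration $T$ with distinct nodes we have two criteria.

* **(A)** If $P_T>-1$ on $[t_1,t_k]$, then $T$ spans a face. This was shown in Step 1.
* **(B)** If the points $U(t_i)$ lie in a common face, then $|P_T|\le1$ everywhere. Indeed, some nonzero $P\in V_k$ attains its maximum at all the nodes. Since $P(t+\pi)=-P(t)$, this maximum equals $\max|P|>0$. Scaling it to $1$ gives $P=P_T$, by uniqueness.

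The next lemma says that moving a node away from $x$ lowers the value at $x$. It replaces the deformation argument of [2, Theorem 4.2 and Lemma 5.5].

**Lemma 6.** *Let $T^*$ arise from $T$ by replacing one copy of a node $u$ by $v$. Suppose that $T$, $T^*$ and a point $x\notin T$ lie in an interval $I$ of length less than $\pi$, and that $u$ lies strictly between $x$ and $v$. Then $P_{T^*}(x)<P_T(x)$.*

*Proof.* Let $W(t)=\prod_r\sin^2(t-r)$, where $r$ runs over the $k-1$ unmoved nodes, with multiplicity. By Lemma 4, the function
$$\ell=\frac{P_T-P_{T^*}}{W}=\frac{1-P_{T^*}}{W}-\frac{1-P_T}{W}$$
belongs to $V_1$. By Lemma 5(b), the two quotients on the right extend to nonnegative continuous functions on $I$. The first vanishes only at $v$, and the second only at $u$. So $\ell(u)>0>\ell(v)$. A nonzero element of $V_1$ has at most one zero in $I$, and here that zero lies between $u$ and $v$. Hence $\ell(x)>0$. Since $W(x)>0$, the claim follows. ∎

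**Proof of Theorem 2.** Continuity of $\mu_q$ follows from Lemma 5(c). The minimum $\mu_q(L)$ is attained at some $x\in(0,L)$. If $L<L^*<\pi$, move the copies of $L$ to $L^*$ one at a time. Lemma 6 gives $\mu_q(L^*)\le P_{q,L^*}(x)<\mu_q(L)$.

On $[0,L]$, the function $P_{q,L}$ falls from $1$ to $\mu_q(L)$ and returns to $1$. On $[L-\pi,0]$ its variation is $2$. By (1), there is an $s\in(0,L)$ such that
$$1-\mu_q(L)=\frac{\int_0^L|\Pi|}{\int_{L-\pi}^0|\Pi|},\qquad \Pi(t)=\sin^{2q-1}(t)\,\sin^{2(k-q)-1}(t-L)\,\sin(t-s). \tag{6}$$
At $L=\pi/2$ this ratio is at most $1$, by (4) with $\rho=1$. As $L\to\pi$, the denominator is at most $\pi-L$. The numerator stays bounded away from zero, being a positive continuous function of $(s,L)\in[0,\pi]\times[\pi/2,\pi]$. So $\mu_q(\pi/2)\ge0$ and $\mu_q(L)\to-\infty$, which gives a unique $L_q\in(\pi/2,\pi)$.

Let $T$ consist of $k$ distinct points in an open arc of length $\min_qL_q$. Translate so that $t_1=0$ and $t_k=L<\min_qL_q$. Given $x\in(0,L)\setminus T$, move the nodes to the left of $x$ to $0$, and the others to $L$. If there are $q$ nodes to the left of $x$, Lemma 6 gives
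$$P_T(x)\ge P_{q,L}(x)\ge\mu_q(L)>-1 .$$
By (A), $T$ spans a face. A smaller subset of the arc is the intersection of two such sets $T$ and $T^*$, and $(P_T+P_{T^*})/2$ shows that it also spans a face. Thus $\phi_k\ge\min_qL_q$.

Conversely, if $L_q<L<\pi$, then $P_{q,L}$ takes a value below $-1$. By Lemma 5(c), so does $P_T$ for some set $T$ of $k$ distinct points in $(0,L)$. By (B), $T$ does not span a face. Thus $\phi_k\le L_q$ for every $q$. ∎

Lemma 6 also gives [2, Theorem 1.3] at once.

**Corollary 7.** *Let $[a,b]$ and distinct points $r_1,\dots,r_{k-1}\notin[a,b]$ lie in an interval of length less than $\pi$. Put $T_u=\{u,r_1,\dots,r_{k-1}\}$. If each of $U(T_a)$ and $U(T_b)$ lies in a face, then $T_u$ spans a face for every $u\in(a,b)$.*

*Proof.* Let $x\notin T_u$ lie between the extreme nodes of $T_u$. Choose $v\in\{a,b\}$ so that $u$ lies between $x$ and $v$. By Lemma 6 and (B), $P_{T_u}(x)>P_{T_v}(x)\ge-1$. Now apply (A). ∎

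## 4. Proof of Theorem 3

The lower bound follows from $\phi_k\ge\lambda_k=\pi/2+\pi\log2/(8k)+O(k^{-2})$.

For the upper bound, let $k\ge3$, $q=\lfloor k/2\rfloor$ and $L=\phi_k=2\alpha$. By Theorem 2, we have $\pi/4<\alpha<\pi/2$, and the ratio in (6) is at most $2$. Translate the two nodes to $\pm\alpha$. Both exponents $2q-1$ and $2(k-q)-1$ are at least $k-2$, and $\sin(t-\alpha)\sin(t+\alpha)=\sin^2t-\sin^2\alpha$. So $|\Pi|$ becomes the $\pi$-periodic function
$$G(t)=|\sin^2t-\sin^2\alpha|^{k-2}\,R(t)\,|\sin(t-s)|,$$
where $|s|<\alpha$ and $R$ is a product of two factors of the form $|\sin(t\pm\alpha)|$. The bound on the ratio reads
$$\int_{-\alpha}^{\alpha}G\ \le\ 2\int_\alpha^{\pi-\alpha}G. \tag{7}$$
Below, $c_1,c_2,c_3$ are positive absolute constants.

On $[\alpha,\pi-\alpha]$ we have $0\le\sin^2t-\sin^2\alpha\le\cos^2\alpha\,\sin^2t$. By the standard estimate for Wallis integrals,
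$$\int_\alpha^{\pi-\alpha}G\ \le\ \cos^{2k-4}\alpha\int_0^\pi\sin^{2k-4}t\,dt\ \le\ c_1k^{-1/2}\cos^{2k-4}\alpha .$$

Next put $\delta=1/(2\sqrt k)<\pi/8$ and let $|t|\le\delta$. We bound the three factors of $G$ from below.

* Since $\sin^2\alpha\ge1/2$, we have $\sin^2\alpha-\sin^2t\ge\bigl(1-\frac1{2k}\bigr)\sin^2\alpha$. Also $\bigl(1-\frac1{2k}\bigr)^{k-2}\ge\frac12$.
* Since $\alpha\pm t\in[\pi/8,5\pi/8]$, we have $R(t)\ge\sin^2(\pi/8)$.
* Since $|t-s|\le5\pi/8$, we have $|\sin(t-s)|\ge|t-s|/3$.

As $\int_{-\delta}^\delta|t-s|\,dt\ge\delta^2=1/(4k)$, it follows that
$$\int_{-\alpha}^{\alpha}G\ \ge\ c_2k^{-1}\sin^{2k-4}\alpha .$$

Now (7) gives $\tan^{2k-4}\alpha\le c_3\sqrt k$. The function $\log\tan\alpha$ vanishes at $\pi/4$ and has derivative $2/\sin2\alpha\ge2$. Therefore
$$\phi_k-\frac\pi2=2\Bigl(\alpha-\frac\pi4\Bigr)\le\log\tan\alpha\le\frac{\frac12\log k+\log c_3}{2k-4}=\frac{\log k}{4k}+O(k^{-1}).\qquad∎$$
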